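\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{Hajnal's triangle-free game has subquadratic length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\sat}{\mathrm{sat}_g}
\def\qed{\hfill $\Box$ \medskip}

\begin{document}
\maketitle

\begin{abstract}
In Hajnal's triangle-free game, two players alternately add edges to an initially
empty graph on $n$ vertices, never creating a triangle, until no move remains.
One player wants a long game and the other a short one. F\"uredi, Reimer and Seress
showed in 1991 that the length under optimal play is $\Omega(n\log n)$, and
Bir\'o, Horn and Wildstrom showed that it is at most $(26/121+o(1))n^2$.
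We prove that neither bound has the correct order of magnitude: the length is $o(n^2)$,
and it is at least $n\exp(c\sqrt{\log n})$ for some $c>0$. Both proofs follow the
evolution of the number of open pairs, as in the analysis of the $H$-free process.
Along the way we show that either player can force any prescribed lower bound on the
fractional chromatic number in a bounded number of moves.
\end{abstract}

\section{Introduction}

A maximal triangle-free graph on $n$ vertices can have as few as $n-1$ edges or as many as
$\lfloor n^2/4\rfloor$. When such a graph is built one edge at a time, its final size
therefore depends heavily on how the edges are selected. Uniformly random selection gives
the triangle-free process, studied by Erd\H{o}s, Suen and Winkler \cite{ESW}.
Bohman \cite{B} showed that it typically produces $\Theta(n^{3/2}\sqrt{\log n})$ edges,
and the constant was later determined in \cite{BK2,FGM}. Bohman and Keevash \cite{BK}
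developed the method for the $H$-free process. Their approach is to follow the {\em open}
pairs, those that can still be added, by estimating how many of them each new edge closes.

In this paper we apply that approach when the edges are selected by two opponents.
Starting from the empty graph on $n$ vertices, Max and Mini alternately add an edge,
keeping the graph triangle-free, until this is no longer possible. Max wants the final graph
to have many edges and Mini wants it to have few. We write $\sat(n)$ for the number of edges
under optimal play; this is the {\em game saturation number} of the triangle.
Our results hold whichever player starts, so we leave this out of the notation.

The game goes back to Hajnal, and the problem of determining its length was raised by
F\"uredi, Reimer and Seress \cite{FRS}. They proved that $\sat(n)=\Omega(n\log n)$, and
reported an unpublished upper bound of $n^2/5$ due to Erd\H{o}s.
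Bir\'o, Horn and Wildstrom \cite{BHW} proved that $\sat(n)\le(26/121+o(1))n^2$.
To our knowledge neither order of magnitude has been improved since. In particular,
it has remained open whether Max can force a positive proportion of all pairs to become edges.

Saturation games have been studied for many other forbidden families (see
\cite{CKRW,HKNS,Sp}), and for some close relatives of the triangle the length is quadratic.
Carraher, Kinnersley, Reiniger and West \cite{CKRW} showed that if all odd cycles are
forbidden and $n$ is even then Max can force $n^2/4$ edges. Spiro \cite{Sp} proved a quadratic
lower bound when only the odd cycles of length at most $2k+1$ are forbidden, for $k\ge4$.

\subsection{Results I: The length of the game}

Our main theorem settles the question of whether the triangle-free game is quadratic.

\begin{theo}\label{upper}
We have $\sat(n)=o(n^2)$.
\end{theo}

In the other direction, we improve the bound of \cite{FRS} by a factor that exceeds every
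power of $\log n$.

\begin{theo}\label{lower}
There is $c>0$ such that $\sat(n)\ge n\exp(c\sqrt{\log n})$ for all large $n$.
\end{theo}

\noindent
The strategy behind Theorem \ref{lower} is for Max to run a version of the triangle-free
process. Theorem \ref{upper} follows from more precise statements about the early part of
the game, which we give after fixing our terminology.

\subsection{Terminology and notation}

A {\em position} is a triangle-free graph on $[n]=\{1,\dots,n\}$. A pair of distinct vertices
is {\em closed} if they have a common neighbour, and {\em open} if it is neither closed nor an edge.
We also say that $x$ is closed or open {\em to} $y$. No vertex is open to itself.
The legal moves are the open pairs, and a pair that is not open never becomes open again.
We write $Q$ for the current number of open pairs, and $N(x)$ for the neighbourhood of $x$.
Logarithms are natural.

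Except in Section \ref{sec:lower}, a {\em turn} is a move of Mini followed by a move of Max,
and we look at the position only when Mini is to move. To {\em saturate} a vertex set $X$
against a vertex set $Y$, Mini plays open pairs $xy$ with $x\in X$ and $y\in Y$ until none
remain. This takes at most $|X||Y|$ turns.

Suppose that a goal is specified by some parameters. Mini can achieve it {\em quickly} if
there is $T$, depending only on those parameters, such that she can achieve it within $T$
turns whenever the starting position has at least $T$ isolated vertices. A vertex is
{\em fresh} if it is isolated in that starting position. A turn uses up at most four
isolated vertices, so a bounded sequence of quick tasks is quick.

Given a graph $F$ and $k\ge1$, form $Z_k(F)$ from disjoint copies $F_1,\dots,F_k$ of $F$ as
follows. For every tuple $(u_1,\dots,u_k)$ with $u_i\in V(F_i)$, add a new vertex,
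called an {\em apex}, with neighbours $u_1,\dots,u_k$. This is a variant of Zykov's
construction \cite{Z}, and by a {\em Zykov graph} we mean any graph obtained from a single
edge by finitely many such operations.

\subsection{Results II: The early evolution of the game}

Mini needs only linearly many turns to dispose of almost all open pairs.

\begin{theo}\label{open}
For every $\eps>0$ there is $C$ such that, for all large $n$, Mini can reach a position
with at most $Cn$ edges and fewer than $\eps n^2$ open pairs.
\end{theo}

\noindent
The final graph then has at most $\eps n^2+Cn$ edges, so Theorem \ref{upper} follows.
Mini's strategy begins by building a few graphs of bounded size, which the next theorem
allows her to do.

\begin{theo}\label{build}
For every Zykov graph $Z$, Mini can quickly create a copy of $Z$ on fresh vertices.
\end{theo}

\noindent
The copy need not be induced. Of course Max can use the same strategy. Since Zykov graphs have
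unbounded fractional chromatic number, either player can make that parameter as large as
desired in a bounded number of moves.

\subsection{Organisation of the paper}

Section \ref{sec:heur} explains informally how the number of open pairs should evolve.
Section \ref{sec:frames} establishes the properties of Zykov graphs that we need, and
Section \ref{sec:build} proves Theorem \ref{build}. In Section \ref{sec:close} we use these
graphs to close pairs at a guaranteed rate, and deduce Theorem \ref{open}.
Section \ref{sec:lower}, which can be read independently, proves Theorem \ref{lower}.
We finish with some open questions.

\section{The trajectory of the open pairs}\label{sec:heur}

This section is motivation only, and the proofs do not depend on it. Suppose that there are
$q(t)n^2$ open pairs when the graph has $tn$ edges. A star with $\sigma n$ well-chosen leaves
takes $\sigma n$ turns to build and closes about $q\sigma^2n^2$ pairs. If all degrees were
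$O(t)$, Mini could take $\sigma$ of order $1/t$. This suggests an inequality
\begin{equation}\label{eq:heur}
q'(t)\le -c(\eps)/t \qquad\mbox{while } q(t)\ge\eps .
\end{equation}
Since $\int dt/t$ diverges, $q$ would fall below $\eps$ in bounded time. There is little room
to spare, as $\sigma=t^{-1.01}$ would give a convergent integral.

The obstacle is that Max can join the centre $v$ of the star to a vertex $z$ of large degree,
thereby closing $v$ to all of $N(z)$. Single edges that close many pairs in a set of interest
are also the difficulty in \cite[Section 11]{BK}. There such edges are shown to be rare,
but here Max will choose them on purpose. So Mini needs centres that are open to nearly all
vertices, and yet to almost none of the vertices of degree much larger than $t$.

She finds them in a fixed graph $Z$ of very large fractional chromatic number. Neighbourhoods
are independent sets, so a vertex of small degree is open to most of $Z$, in a weighted
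sense, whatever Max does. Vertices of enormous degree are so few that Mini can afford to
saturate them against $Z$. This is too expensive for vertices $w$ of intermediate degree.
Instead she joins each such $w$ to just one vertex $u$ of $Z$, closing $w$ to all of $N(u)$.
She will have to use many different vertices $u$, and the apexes of a Zykov graph supply
common neighbours for them.

\section{Diffuse measures and frames}\label{sec:frames}

In this section we describe the structure that Mini uses inside a Zykov graph.
A probability measure $\mu$ on the vertices of a graph is {\em $\delta$-diffuse} if
$\mu(I)\le\delta$ for every independent set $I$. In particular, each vertex has measure at
most $\delta$. The property is preserved when edges or vertices are added to the graph.

\begin{lemma}\label{access}
Suppose that in some position $\mu$ is $\delta$-diffuse, and $A$ is a set of vertices whose
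degrees average at most $d$. If $u$ is chosen according to $\mu$, then the expected number
of vertices of $A$ that are not open to $u$ is at most $(d+2)\delta|A|$.
\end{lemma}

\nib{Proof.} The vertices that are not open to $x$ are covered by the sets $\{x\}$, $N(x)$,
and $N(z)$ for $z\in N(x)$. These are $|N(x)|+2$ independent sets. Now sum over $x\in A$. \qed

A {\em $(\delta,s,k)$-frame} in a graph consists of
\begin{itemize}
\item[(i)] disjoint vertex sets $V_1,\dots,V_k$ of size $s$, with a $\delta$-diffuse measure
$\mu_i$ supported on each $V_i$, and
\item[(ii)] distinct vertices $v(u_1,\dots,u_k)$, one for each tuple in
$V_1\times\dots\times V_k$, such that $v(u_1,\dots,u_k)$ is adjacent to $u_1,\dots,u_k$.
\end{itemize}
Its {\em apex measure} is the distribution of $v(u_1,\dots,u_k)$ when the $u_i$ are chosen
independently according to the $\mu_i$. An apex measure need not be diffuse, but we can
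arrange that a mixture of them is. The calculation is a version of the known fact that
Zykov's construction has unbounded fractional chromatic number (see \cite{CS}).

\begin{lemma}\label{frames}
For every $0<\delta<1/2$ and every function $k_0:\mb{N}\to\mb{N}$ there is a Zykov graph with
a $2\delta$-diffuse measure that is a convex combination of apex measures of frames,
each of which is a $(\delta,s,k)$-frame for some $s$ and some $k\ge k_0(s)$.
\end{lemma}

\nib{Proof.} Let $F_0$ be an edge with the uniform measure $\lambda_0$. Given $F_j$ and
$\lambda_j$, choose $k\ge k_0(|V(F_j)|)$ with $(1-\delta)^k\le\delta/2$, and set
$F_{j+1}=Z_k(F_j)$. Let $\nu_{j+1}$ be the measure on the new apexes given by the product of
the $k$ copies of $\lambda_j$. Let $\lambda_{j+1}$ be $\delta\nu_{j+1}$ plus $1-\delta$ times
the average of those copies.

Write $a_j$ for the largest $\lambda_j$-measure of an independent set. Suppose that $I$ is
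independent in $F_{j+1}$, and has measures $x_1,\dots,x_k$ in the $k$ copies, with mean
$x\le a_j$. An apex in $I$ has no neighbour in $I$, so
$\nu_{j+1}(I)\le\prod_i(1-x_i)\le(1-x)^k$. Thus
$$\lambda_{j+1}(I)\le(1-\delta)x+\delta(1-x)^k.$$
The right-hand side is convex in $x$. It equals $\delta$ at $x=0$, and is at most
$a-\delta^2/2$ at $x=a:=\max\{a_j,\delta\}$. Therefore
$a_{j+1}\le\max\{\delta,a_j-\delta^2/2\}$, and $\lambda_j$ is $\delta$-diffuse for all
$j\ge j_0:=\lceil2/\delta^2\rceil$.

Let $j_1=j_0+\lceil1/\delta\rceil$. Unfolding the recursion down to level $j_0$ gives
$\lambda_{j_1}=\theta\lambda+(1-\theta)\nu$, where $\theta=(1-\delta)^{j_1-j_0}\le1/2$,
$\lambda$ is a probability measure, and $\nu$ is a convex combination of copies of the measures
$\nu_{j+1}$ with $j_0\le j<j_1$. Each of these is the apex measure of a frame of the required
kind. Also $\nu\le2\lambda_{j_1}$, so $\nu$ is $2\delta$-diffuse in $F_{j_1}$. \qed

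Mini will fix the coordinates of a frame one at a time. The next lemma lets her do so with
little effect on the mean of a given function.

\begin{lemma}\label{coordinate}
Let $Y$ be a function of independent random variables $u_1,\dots,u_k$, with values in $[0,1]$.
Then for some $i$ we have $\mb{E}(Y\mid u_i)\le\mb{E}Y+2/\sqrt k$ with probability at least $3/4$.
\end{lemma}

\nib{Proof.} The variables $\mb{E}(Y\mid u_i)-\mb{E}Y$ are the projections of $Y-\mb{E}Y$ onto
mutually orthogonal subspaces. So their variances sum to at most $\mathrm{Var}\,Y\le1$.
Apply Chebyshev's inequality to one whose variance is at most $1/k$. \qed

\section{Building Zykov graphs}\label{sec:build}

In this section we prove Theorem \ref{build}. The main step is to obtain a fresh vertex that
is closed to every member of a prescribed set. For this we adapt the doubling argument that
forces an on-line algorithm to use many colours on a forest (see \cite{GL}).

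An {\em $r$-array of size $N$} consists of $N$ vertex-disjoint stars, each with a designated
centre and $r$ leaves numbered $1,\dots,r$, together with distinct vertices $z_i$ outside the
stars, indexed by some (possibly empty) subset of $[r]$, such that
\begin{itemize}
\item[(i)] each $z_i$ is joined to the $i$th leaf of every star, by edges that we call {\em links};
\item[(ii)] after the links are deleted, any two of the stars are at distance at least $3$.
\end{itemize}
The {\em territory} of a star consists of its vertices and their neighbours along edges other
than links. Thus (ii) says that the territories are disjoint. A $0$-array is just a set of
vertices at pairwise distance at least $3$. We will repeatedly use the fact that every edge of
a path of length at most $2$ meets one of its ends. For example, it shows that discarding
stars from an array leaves an array.

\begin{lemma}\label{array}
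Given an $r$-array of size $20000N^2$, Mini can obtain in $5000N^2$ turns an $(r+1)$-array
of size $N$, whose stars use only vertices of the given stars.
\end{lemma}

\nib{Proof.} Let $M=5000N^2$. In each of $M$ turns, Mini joins the centres of two stars that
meet no edge played so far in this proof. A turn touches at most four stars, so two such stars
exist, and their centres form an open pair. This creates $M$ disjoint {\em double stars}.
The territory of a double star will mean the union of the two original territories.

Call the $M$ edges played by Max {\em red}, and call a vertex {\em heavy} if it meets at least
$8$ red edges. We discard double stars in three steps. First discard those containing a heavy
vertex; there are at most $M/4$ of them. Next discard those sending at least two red edges to
heavy vertices. Each red edge is now counted at most once, so this loses at most $M/2$.
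Finally, discard those containing more than $16$ ends of red edges, losing at most $M/8$.
At least $M/8$ double stars remain. Each sends at most one red edge to a heavy vertex, which we
call its {\em heavy edge} and its {\em heavy neighbour}.

Say that a remaining double star $P$ {\em points to} another one $P'$ if there is a red edge
$xw$ with $x\in P$ such that either $w$ is in the territory of $P'$, or $w$ is not heavy and
sends a red edge to $P'$. Each $P$ points to at most $16\cdot8=128$ others. So we can select
at least $M/(8\cdot257)\ge2N^2$ double stars, none of which points to another.

Consider a shortest path without links between two selected double stars, and suppose that it
has length at most $2$. The territories are disjoint, so it contains a red edge. Neither
double star points to the other, so the path consists of their two heavy edges.

From each selected double star, keep one of the two original stars, choosing one that does not
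meet the heavy edge, and take the centre of the other as its $(r+1)$st leaf. If there are $N$
selected double stars of which no two share a heavy neighbour, then the corresponding new stars
form the required array. Otherwise $2N$ of them share a heavy neighbour $z$. If in $N$ of these
the heavy edge misses the new star, we are again done.

In the remaining case there are $N$ new stars whose $(r+1)$st leaf is joined to $z$ by the heavy
edge. We set $z_{r+1}=z$ and make these edges links. The vertex $z$ is outside the stars because
it is heavy. It differs from every earlier $z_i$, because the $(r+1)$st leaf was a centre in the
original array, and so is closed to $z_i$. \qed

\begin{lemma}\label{immune}
Given any set $H$ of at most $h$ vertices, Mini can quickly (in terms of $h$) obtain a fresh
vertex that is closed to every vertex of $H$.
\end{lemma}

\nib{Proof.} For $I\sub H$, call a vertex {\em $I$-ready} if it is fresh, lies outside $H$, has no
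neighbour in $H$, and is closed to every vertex of $I$. We show by induction on $|I|$ that, for
every $N$, Mini can quickly (in terms of $h$ and $N$) obtain $N$ vertices that are $I$-ready and
at pairwise distance at least $3$. The case $I=H$, $N=1$ is the lemma. For $I=\emptyset$ she takes
isolated vertices outside $H$.

Assume the statement for $I$ and all $N$, and let $a\in H\sm I$. Given $N$, set $r=3N+h$.
By the induction hypothesis and $r$ applications of Lemma \ref{array}, Mini can quickly obtain an
$r$-array of size $4N+h+r$ in which every vertex of every star is fresh and closed to all of $I$.
At most $h+r$ territories meet $H$ or contain some $z_i$. Discard the corresponding stars,
leaving at least $4N$.

From now on, call a vertex {\em untouched} as long as it meets no further edge. The untouched
centres are $I$-ready and at pairwise distance at least $3$. So if at any time $N$ of them are
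closed to $a$, we are done. Otherwise, for $N$ turns Mini joins $a$ to an untouched centre.
She can do this, since a turn touches at most three centres, and so more than $N$ are untouched
before each of her moves.

All leaves of these $N$ stars are now closed to $I\cup\{a\}$. Max has touched at most $2N$ leaves,
and at most $h$ of the $z_i$ lie in $H$. So there are $N$ indices $i$ for which every $i$th leaf
is untouched and $z_i$, if defined, is not in $H$. Assign these indices bijectively to the $N$ stars,
and choose from each star the leaf with its assigned index. The chosen leaves are
$(I\cup\{a\})$-ready. Each neighbour of a chosen leaf either lies in the territory of its star
or is the relevant $z_i$. The territories are disjoint and contain no $z_i$, and the $z_i$ are
distinct. Hence the chosen leaves are at pairwise distance at least $3$. \qed

This allows Mini to give one vertex many neighbours in each of several sets.

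\begin{lemma}\label{star}
For all $k,d$ there is $T(k,d)$ such that for every $N\ge T(k,d)$ there is $N'$ with the following
property. Suppose that each of $X_1,\dots,X_k$ consists of $N'$ non-isolated vertices of degree at
most $d$, and that there are at least $T(k,d)$ isolated vertices. Then within $2kN$ turns Mini can
obtain a fresh vertex with at least $N$ neighbours in each $X_i$.
\end{lemma}

\nib{Proof.} The sunflower lemma of Erd\H{o}s and Rado \cite{ER} says that any sufficiently long list
of sets of size at most $d$ contains a prescribed number whose pairwise intersections are all equal.
So if $N'$ is large, there are $X_i'\sub X_i$ of size $13kN$ and sets $H_i$ of size at most $d$ such
that every vertex outside $H_i$ has at most one neighbour in $X_i'$. Let $T(k,d)$ be the bound from
Lemma \ref{immune} with $h=kd$. In at most $N$ turns Mini obtains a fresh vertex $y$ that is closed
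to all of $H=\bigcup_iH_i$. Note that $y$ can never have a neighbour in $H$.

In the next $kN$ turns she joins $y$ to $N$ vertices of each $X_i'$. To see that this is possible,
note that at most $4kN$ edges are added in total. If $x\in X_i'$ is not open to $y$, then either $x$
meets one of these edges, or $x$ is joined by an original edge to one of the at most $4kN$ neighbours
of $y$. This accounts for at most $8kN+4kN<|X_i'|$ vertices. \qed

\nib{Proof of Theorem \ref{build}.} A single edge takes one turn. Suppose that Mini can create the
Zykov graph $F$ on fresh vertices in $T$ turns. We show that she can quickly create $Z_k(F)$.
List the tuples in $V(F)^k$ as $\tau_1,\dots,\tau_b$, and let $d_j=8kT+16kj$. Set $N_b=1$, and for
$j=b,\dots,1$ let $N_{j-1}$ be the number $N'$ given by Lemma \ref{star} for $k$, $d_{j-1}$ and
$N=\max\{2N_j,T(k,d_{j-1})\}$.

After step $j$ Mini will have $k$ pools, each consisting of $N_j$ copies of $F$. All the copies will be
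disjoint and their vertices will have degree at most $d_j$. She will also have distinct vertices
$y_1,\dots,y_j$ outside the copies, such that in every copy in the $i$th pool, the vertex specified
by the $i$th entry of $\tau_l$ is adjacent to $y_l$, for each $l\le j$.

In step $0$ she creates $2kN_0$ copies of $F$ in succession, and divides them into $k$ equal pools.
They are disjoint, since $F$ has no isolated vertices. Their degrees sum to at most $8kN_0T$, so each
pool contains $N_0$ copies in which all degrees are at most $d_0$.

In step $j\ge1$, let $X_i$ consist of the vertices specified by the $i$th entry of $\tau_j$ in the copies
of the $i$th pool. Lemma \ref{star} gives a previously isolated vertex $y_j$ that is joined as required
to $N$ copies in each pool. The degree sum grows by at most $8kN$ during this step. So in each pool,
at least $N/2\ge N_j$ of these copies have no vertex whose degree grew by more than $16k$.
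Mini keeps $N_j$ of them.

After step $b$, the $k$ remaining copies and the vertices $y_1,\dots,y_b$ form a copy of $Z_k(F)$. \qed

\section{Closing pairs}\label{sec:close}

In this section we prove a discrete form of (\ref{eq:heur}) and deduce Theorem \ref{open}.
We begin with the step by which Mini deals with vertices of intermediate degree. It treats only a
small proportion of a given set, but it costs just two turns for each vertex treated.

\begin{lemma}\label{attach}
Let $g,s\ge1$ be integers, $\delta=1/(40g)$ and $L=L(g,s)=100(200gs)^{16g}$. Suppose that $\mu$ is a
$\delta$-diffuse measure supported on a set $V$ of size $s$, and that $B\sub V$ has $\mu(B)\ge3/4$.
Let $A$ be a set of at least $L$ vertices, each of degree at most $2g$. Then for some integer
$p\ge|A|/L$, Mini can join a vertex of $B$ to $p$ vertices of $A$ within $2p$ turns.
\end{lemma}

\nib{Proof.} Let $d_A(z)$ be the number of neighbours of $z$ in $A$ at the start, and let $L_l=(200gs)^l$.
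Since $\sum_zd_A(z)\le2g|A|$, there is $0\le l<16g$ with
\begin{equation}\label{eq:gap}
\sum_{z:\ L_l<d_A(z)\le L_{l+1}}d_A(z)\le|A|/8.
\end{equation}
Set $p=\lceil|A|/(100L_l)\rceil$, so that $p\ge|A|/L$ and $pL_l\le|A|/50$.

First Mini saturates $\{z:d_A(z)>L_{l+1}\}$ against $V$. This takes at most $2gs|A|/L_{l+1}\le p$ turns.
The degrees in $A$ now average at most $2g+1$, and $(2g+3)\delta\le1/8$. By Lemma \ref{access} and
Markov's inequality, the vertices $u\in V$ that are open to at least $3|A|/4$ vertices of $A$ have
measure at least $1/2$. Mini chooses such a vertex $u$ in $B$.

In each of the next $p$ turns she joins $u$ to a vertex of $A$. We check that a move is always available.
Suppose that $w\in A$ was open to $u$ when $u$ was chosen, but is no longer. One possibility is that $w$
meets an edge added since the start, which holds for at most $8p$ vertices. Otherwise $w$ was adjacent
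at the start to a vertex $z$ that has been joined to $u$ since $u$ was chosen. There are at most $2p$ such
$z$, and the saturation ensures that $d_A(z)\le L_{l+1}$ for each. By (\ref{eq:gap}) they account for at most
$|A|/8+2pL_l$ vertices $w$. So the number of vertices of $A$ that are not open to $u$ never exceeds
$|A|/4+|A|/8+10pL_l<|A|$. \qed

The next lemma describes one phase of Mini's strategy. The Zykov graphs that it requires depend on $D$
and are very large, but their size has no effect on the rate at which pairs are closed.

\begin{lemma}\label{phase}
Let $0<\eps<1/2$, let $\eta=\eps/200$ and let $D\ge1$ be an integer. There is a finite family
$\mathcal{Z}(\eps,D)$ of Zykov graphs such that the following holds for large $n$. From any position
that has at most $Dn$ edges and contains a copy of each member of $\mathcal{Z}(\eps,D)$, Mini can within
$3\eta n$ turns either make $Q<\eps n^2$, or decrease $Q$ by at least $\eta^4n^2/D$.
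\end{lemma}

\nib{Proof.} We first define the family. For integers $g\ge2$ and $s\ge1$ let
$$\tau(g,s)=\lceil L(g,s)\log g\rceil\qquad\mbox{and}\qquad
k_g(s)=\tau(g,s)+\lceil4\tau(g,s)^2/\eta^2\rceil .$$
Let $Z(g)$ be the graph given by Lemma \ref{frames} for $\delta=1/(40g)$ and the function $k_g$.
Set $K=\lceil4D/\eta\rceil$ and $J=\lceil2D/\eta\rceil$, and define
$$g_0=K,\qquad g_{j+1}=g_j+\lceil2D|V(Z(g_j))|/\eta\rceil .$$
We take $\mathcal{Z}(\eps,D)=\{Z(g_j):0\le j<J\}$.

We may assume that $Q\ge\eps n^2$ throughout the phase. Call the edges of the starting position
{\em old}, and later edges {\em new}. The {\em old degree} of a vertex is the number of old edges at it.
The old degrees sum to at most $2Dn$, so we can choose $j<J$ such that the old degrees lying in
$(g_j,g_{j+1}]$ sum to at most $\eta n$. Write $g=g_j$ and $\delta=1/(40g)$, and fix a copy $Z$ of $Z(g)$.
Mini plays three stages, each lasting at most $\eta n$ turns.

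\medskip
\nib{Stage 1: large degrees.} Mini saturates the vertices of old degree greater than $g_{j+1}$ against
$V(Z)$. This takes at most $2Dn|V(Z)|/g_{j+1}\le\eta n$ turns.

For $v\in V(Z)$, let $f(v)n$ be the number of vertices that are not open to $v$ at the end of Stage 1.
The average degree is then at most $2D+4\eta$. By Lemma \ref{access}, the mean of $f$ under any
$2\delta$-diffuse measure is at most $10D\delta\le\eta$. So by Lemma \ref{frames} there is a
$(\delta,s,k)$-frame in $Z$, with $k\ge k_g(s)$, whose apex measure gives $f$ mean at most $\eta$.
Fix this frame, and write $L=L(g,s)$ and $\tau=\tau(g,s)$.

\medskip
\nib{Stage 2: intermediate degrees.} Let $W$ be the set of vertices with old degree in $(K,g]$.
Then $|W|\le2Dn/K\le\eta n/2$. Mini proceeds in steps, each of which fixes the value $u_i\in V_i$ of one
coordinate of the frame. At any time, let $\nu$ be the distribution of $v(u_1,\dots,u_k)$ when the
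unfixed coordinates are chosen independently according to their measures. Call $w\in W$ {\em active}
if its current degree is at most $2g$ and it is not adjacent to any fixed value $u_i$. An inactive
vertex remains inactive.

The stage ends when at most $\eta n/g$ vertices are active. Until then, each step is as follows.
Suppose that $k'$ coordinates are unfixed. By Lemma \ref{coordinate} there are an unfixed coordinate $i$
and a set $B\sub V_i$ with $\mu_i(B)\ge3/4$, such that fixing any $u_i\in B$ increases $\mb{E}_\nu f$
by at most $2/\sqrt{k'}$. Mini applies Lemma \ref{attach} to $\mu_i$, $B$ and the set $A$ of active
vertices, which has size at least $L$ for large $n$. She fixes $u_i$ to be the resulting vertex of $B$.

A step uses at most $2p$ turns and deactivates at least $p$ vertices, so the stage lasts at most
$2|W|\le\eta n$ turns. A step also multiplies the number of active vertices by at most $1-1/L$, so there
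are at most $\tau$ steps. Hence we always have $k'\ge4\tau^2/\eta^2$, and each step increases
$\mb{E}_\nu f$ by at most $\eta/\tau$. At the end of the stage,
\begin{equation}\label{eq:nu}
\mb{E}_\nu f\le2\eta\qquad\mbox{and}\qquad\nu(\{v\})\le\delta\ \mbox{ for all }v,
\end{equation}
where the second bound holds because some coordinate is still unfixed. Let $R$ be the support of $\nu$.
Every vertex of $R$ is adjacent to all the fixed values $u_i$.

Let $X$ consist of the vertices with old degree in $(g,g_{j+1}]$, the vertices that are still active,
and the vertices of $W$ whose degree now exceeds $2g$. The old degrees in each of the first two classes
sum to at most $\eta n$. There are at most $4\eta n$ new edges so far, so the third class has at most
$8\eta n/g$ vertices. Therefore the old degrees in $X$ sum to at most $10\eta n$.

We record two facts about an edge $vz$ with $v\in R$ and $z\notin X$.
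\begin{itemize}
\item[(a)] If it is added after Stage 1, then $z$ has old degree at most $g$.
\item[(b)] If it is added after Stage 2, then $z$ has old degree at most $K$.
\end{itemize}
Fact (a) follows from the saturation in Stage 1 and the definition of $X$. For (b), note also that each
vertex of $W\sm X$ is adjacent to a fixed value $u_i$, and so is not open to $v$.

\medskip
\nib{Stage 3: stars.} Let $\ell=\lfloor\eta n/(4K)\rfloor$. Mini builds $2K$ stars in succession,
spending at most $2\ell$ turns on each. Thus there are at most $6\eta n$ new edges in the whole phase.

When she starts a star, let $d^+(v)$ be the number of new edges at $v$. By (\ref{eq:nu}), the $\nu$-mean of
$f(v)n+g\,d^+(v)$ is at most $2\eta n+12g\delta\eta n\le3\eta n$. She chooses a centre $v\in R$ for which
this quantity is at most $3\eta n$.

We claim that during the next $2\ell$ turns, at most $\eps n/4$ vertices are not open to $v$. Indeed, any
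such vertex $x$ is of one of the following kinds.
\begin{itemize}
\item It was not open to $v$ at the end of Stage 1. There are $f(v)n$ of these.
\item It meets a new edge. There are at most $12\eta n$ of these.
\item It is joined by an old edge to $X$. There are at most $10\eta n$ of these.
\item It is joined by an old edge to some $z\notin X$ such that $vz$ was added after Stage 1.
By (a) and (b), there are at most $g\,d^+(v)+4\ell K$ of these.
\end{itemize}
The total is at most $26\eta n\le\eps n/4$, as claimed.

Since $Q\ge\eps n^2$, there are always at least $\eps n$ vertices that each lie in at least $\eps n$ open
pairs. By the claim, Mini can use $\ell$ turns to join $v$ to such vertices $x_1,\dots,x_\ell$. Let
$\mathcal{P}$ be the set of ordered pairs $(x_i,y)$ such that $x_iy$ was open just before she played
$vx_i$. Then $|\mathcal{P}|\ge\eps\ell n$.

Now consider any of the next $\ell$ turns. If more than half of the pairs in $\mathcal{P}$ are no longer
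open, then $Q$ has dropped by at least $\eps\ell n/4$ since this star was started, and Mini moves on to
the next star. Otherwise, by the claim, at least $\eps\ell n/2-\eps\ell n/4$ pairs $(x_i,y)\in\mathcal{P}$
are open and have $y$ open to $v$. So some $y$ is open to $v$ and to at least $\eps\ell/4$ of the $x_i$.
Mini plays $vy$, which closes all of these pairs $x_iy$.

Either way, $Q$ drops by at least $\eps\ell^2/4$ for each star. For large $n$ we have
$\ell^2\ge\eta^2n^2/(20K^2)$, and also $K\le5D/\eta$. So the total decrease is at least
$$2K\cdot\frac{\eps\ell^2}{4}\ \ge\ \frac{\eps\eta^2n^2}{40K}\ \ge\ \frac{\eta^4n^2}{D}.$$
This proves the lemma. \qed

\nib{Proof of Theorem \ref{open}.} We may assume that $\eps<1/2$. Let $\eta=\eps/200$, and choose $D_0$
with $\eta^4\sum_{D=1}^{D_0}1/D>1/2$. By Theorem \ref{build}, Mini can begin by creating every graph in
$\bigcup_{D\le D_0}\mathcal{Z}(\eps,D)$, in a number of turns depending only on $\eps$. For large $n$ the
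position then has at most $n$ edges, whichever player started.

She now applies Lemma \ref{phase} with $D=1,2,\dots,D_0$ in order, stopping if $Q<\eps n^2$. Each phase adds
at most $6\eta n\le n$ edges, so phase $D$ starts with at most $Dn$ edges, as required. If she never stopped,
$Q$ would decrease by more than $n^2/2$, which is impossible. So the theorem holds with $C=D_0+1$. \qed

\section{The triangle-free process against an adversary}\label{sec:lower}

In this section we prove Theorem \ref{lower}. Max plays random open pairs. As in \cite[Section 4]{BK}, a lower
bound on the number of his choices lets us take union bounds over where his edges fall. We will see that if
the open pairs became scarce too quickly, then many of his earlier edges would lie in a small set with a
short description, which is unlikely. The description comes from random hashing.

A {\em $k$-listing} is a pair $(S,\Lambda)$, where $S\sub[n]$ and $\Lambda$ assigns a set $\Lambda(x)\sub[k]$
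to each $x\notin S$. Its {\em size} is $\sum_x|\Lambda(x)|$. We write $\Gamma(S,\Lambda)$ for the set of pairs
$xy$ that avoid $S$ and have $\Lambda(x)\cap\Lambda(y)=\emptyset$.

\begin{lemma}\label{hash}
Let $G$ be a position in which every vertex outside $S$ has degree at most $d$, where $d\ge1$ is an integer.
Let $F$ be a set of edges of $G$ avoiding $S$. Then there is a $4d^2$-listing $(S,\Lambda)$ of size at most
$2|E(G)|$ such that $\Gamma(S,\Lambda)$ contains no closed pair and at least $3|F|/4$ edges of $F$.
\end{lemma}

\nib{Proof.} Colour the vertices independently and uniformly with $4d^2$ colours, and let $\Lambda(x)$ be the set of
colours appearing on $N(x)$. The two sets belonging to a closed pair always intersect. If $xy\in F$ then $N(x)$
and $N(y)$ are disjoint, so $\Lambda(x)$ and $\Lambda(y)$ intersect with probability at most $d^2/(4d^2)=1/4$.
Hence some colouring has the required property. \qed

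\nib{Proof of Theorem \ref{lower}.} Let $\kappa=2^{55}$ and $q_0=1/8$, and for $j\ge0$ define
\begin{gather*}
m_j=2^j\lfloor n/10\rfloor,\qquad d_j=2^{j+1}\kappa^{j+2},\qquad k_j=4d_j^2,\\
q_{j+1}=2^{-27}(2k_j)^{-32}q_j,\qquad\Delta_j=\kappa^{j+1}q_jn.
\end{gather*}
Then $\log(1/q_j)=O(j^2+1)$. So there is an absolute constant $c'>0$ such that
$J=\lfloor c'\sqrt{\log n}\rfloor$ satisfies $q_Jn^2\ge8m_J$ for large $n$. It follows that
$q_{j+1}n^2\ge8m_j$ and $\Delta_{j+1}\ge1$ for all $j<J$.

Fix an optimal deterministic strategy for Mini. Max divides his moves into phases $0,1,\dots,J$, with $m_j$
moves in phase $j$. For each move in phase $j$ he selects, by some fixed rule, a graph of open pairs with at
least $q_jn^2$ edges and maximum degree at most $\Delta_j$. He then plays a uniformly random edge of it.
If there is no such graph he {\em fails}, and we stop observing the game. It suffices to show that with positive
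probability he never fails, as then $\sat(n)\ge m_J\ge2^Jn/11$.

He cannot fail in phase $0$, since there are at least $3n/5-2$ isolated vertices and he can use all pairs
among them. For $j<J$, let $F_j$ be the set of edges that he plays in phase $j$, and consider two events.
\begin{itemize}
\item[$\mathcal{A}_j$:] Some set $S$ of at most $5n/\kappa^{j+2}$ vertices meets at least $m_j/4$ edges of $F_j$.
\item[$\mathcal{B}_j$:] For some $k_j$-listing of size at most $16m_j$, the set $\Gamma(S,\Lambda)$ has at most
$2q_{j+1}n^2$ pairs and contains at least $m_j/2$ edges of $F_j$.
\end{itemize}
Write $m=m_j$ and $k=k_j$, and note that $n\le11m$ and $16m\le nk$. For a fixed $S$ as in $\mathcal{A}_j$, each
move in phase $j$ meets $S$ with probability at most $|S|\Delta_j/(q_jn^2)\le5/\kappa$, conditional on the
earlier play. A union bound over $S$ and over the subsets of the $m$ moves gives
$$\mb{P}(\mathcal{A}_j)\le2^n2^m(5/\kappa)^{m/4}\le2^{-m}.$$
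The number of $k$-listings of size at most $16m$ is at most $2^n(enk/(16m))^{16m}\le2^n(2k)^{16m}$. For a fixed
listing as in $\mathcal{B}_j$, each move in phase $j$ lies in $\Gamma(S,\Lambda)$ with conditional probability at
most $2q_{j+1}/q_j$. So
$$\mb{P}(\mathcal{B}_j)\le2^n(2k)^{16m}\,2^m\,(2q_{j+1}/q_j)^{m/2}\le2^{-m}.$$
Thus with probability $1-o(1)$ none of these events occurs.

It remains to show that if Max fails in phase $j+1$, then $\mathcal{A}_j$ or $\mathcal{B}_j$ occurs. Let $G$ be the
position in which he fails. It has at most $8m$ edges, and $|F_j|=m$. Let $P$ be a maximal graph of open pairs with
maximum degree at most $\Delta_{j+1}$. Since Max fails, $P$ has fewer than $q_{j+1}n^2$ edges.

Let $S$ consist of the vertices that have degree $\lfloor\Delta_{j+1}\rfloor$ in $P$ or degree greater than $d_j$
in $G$. Then
$$|S|\le\frac{4q_{j+1}n^2}{\Delta_{j+1}}+\frac{16m}{d_j}\le\frac{5n}{\kappa^{j+2}}.$$
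By maximality, every open pair avoiding $S$ belongs to $P$. If $\mathcal{A}_j$ does not occur, then at least $3m/4$
edges of $F_j$ avoid $S$. Lemma \ref{hash} then gives a $k$-listing of size at most $16m$ for which
$\Gamma(S,\Lambda)$ contains at least $9m/16$ edges of $F_j$ and no closed pair. Every pair in $\Gamma(S,\Lambda)$ is
an edge of $G$ or of $P$, so there are at most $8m+q_{j+1}n^2\le2q_{j+1}n^2$ of them. Hence $\mathcal{B}_j$ occurs. \qed

\section{Concluding remarks}

We have shown that the length of the triangle-free game is neither quadratic nor within a polylogarithmic factor of
$n$, but we have not determined its order of magnitude. The proof of Theorem \ref{upper} is effective. However, the
Zykov graphs and the time needed to build them grow so rapidly with $1/\eps$ that the saving over $n^2$ is very small.
The natural next step is to decide whether either player can gain a power of $n$.

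\begin{ques}
Is there $c>0$ such that $\sat(n)\le n^{2-c}$ for all large $n$? Is there $c>0$ such that $\sat(n)\ge n^{1+c}$ for all large $n$?
\end{ques}

It would also be interesting to know whether the $K_s$-free game has length $o(n^2)$ for every fixed $s\ge4$.
Finally, Lemma \ref{array} relies on Max having only one reply to each move of Mini. We do not know whether
Theorem \ref{upper} remains true when he is allowed two.

\end{document}
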